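\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\bea{\begin{eqnarray}} \def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\avg#1{\langle#1\rangle}

\begin{document}
\title{Damping of collective modes of a Fermi superfluid from the hydrodynamic to the collisionless regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The damping of sound by fermionic quasi-particles in a paired Fermi gas is known in the collisionless and hydrodynamic limits. We calculate it between these limits, keeping the full quasi-particle collision integral. At weak coupling and low temperature the rate is given by one closed formula, whose relative error vanishes uniformly in frequency. The formula contains a relaxation peak that is exponentially higher than the Landau damping, followed by a wide range in which the rate does not depend on frequency. The first temperature correction is also obtained. At stronger coupling, under stated assumptions on the collisions, the area of the peak depends only on the sound velocity and on the quasi-particle spectrum and its variation with density.
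\end{abstract}

\maketitle

\section{Introduction}
Collective oscillations are a precise probe of ultracold Fermi gases in the crossover from Bose-Einstein condensation (BEC) to Bardeen-Cooper-Schrieffer (BCS) pairing. Experiments in harmonic traps found strong damping on the BCS side \cite{Bartenstein,Wright}. More recently, the width of the sound mode has been measured in box traps \cite{Patel} and by Bragg spectroscopy \cite{Kuhn}. Depending on the temperature $T$, the mode frequency $\omega$ can lie on either side of the quasi-particle collision rate $1/\tau$.

Theory has mostly treated the two ends of this range. Zhang and Liu \cite{ZhangLiu} attributed the damping to absorption of phonons by thermal fermionic quasi-particles, that is, to Landau damping (see also Refs.~\cite{Kulik,Urban}). They found a rate $\gamma$ proportional to $\omega$, with an activation energy larger than the gap $\Delta$. The rate was later refined \cite{KT}, put in a form valid at any coupling at low temperature \cite{CSK}, and continued up to the critical temperature $T_c$ in the Gaussian approximation \cite{KTK}. These results require $\omega\tau\to\infty$. For $\omega\tau\to0$, the transport coefficients were studied in Refs.~\cite{Shumeiko,PSB}, and Taillat and Kurkjian \cite{TK} have recently inverted the full collision integral at all $T<T_c$. Intermediate frequencies have been treated for superfluid $^3$He with model collision integrals \cite{Wolfle,WE}. In that liquid sound is faster than the quasi-particles, so Landau damping is absent.

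In this paper we solve the kinetic equation of the uniform gas at arbitrary $\omega\tau$ for $T\ll\Delta$. We obtain three results. First, at weak coupling the damping rate is given by Eq.~\eqref{main}, with an error that is controlled uniformly in $\omega\tau$. The ratio $\gamma/\omega$ has a peak at $\omega\tau=1$, and Landau damping takes over only when $\omega\tau$ is exponentially large. Second, we diagonalize the low temperature collision operator and use its spectrum to find the correction of order $T/\Delta$ to the complex sound velocity, Eq.~\eqref{corr}. Third, we extend the leading result to stronger coupling, Eq.~\eqref{univ}, under assumptions listed there. Units with $\hbar=k_B=1$ are used.

\section{Kinetic theory}
We take a uniform unpolarized gas of density $\rho$, atomic mass $m$ and scattering length $a<0$. Except in Sec.~\ref{sec:strong}, we work in the limit $k_F|a|\to0$ at fixed $T/\Delta$ and $\omega\tau$, where $k_F$ is the Fermi momentum. The gap is then exponentially small compared with the Fermi energy $E_F$, and $\omega\ll T$. Fermi liquid corrections and particle-hole asymmetry drop out. So do the thermal phonons, whose normal fraction is of order $(T/E_F)^4$. Our starting point is the standard kinetic equation for this regime \cite{BMN,TK}.

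A quasi-particle has energy $E=\sqrt{\xi^2+\Delta^2}$, with $\xi=k^2/2m-\mu$, and velocity $v_Fx\hat{\mathbf k}$, with $x=\xi/E$. Consider a wave $e^{i\mathbf q\cdot\mathbf r-i\omega t}$ with superfluid velocity $v_s\hat{\mathbf q}$ and chemical potential shift $\delta\mu$. It changes the energy by
\be
\delta E=k_Fu\,v_s-x\,\delta\mu,\qquad u=\hat{\mathbf k}\cdot\hat{\mathbf q}.
\ee
Fluctuations of $|\Delta|$ decouple by particle-hole symmetry. Write the occupation as $n(E+\delta E)-n'(E)\phi$, where $n$ is the Fermi function. The linearized kinetic equation is
\be
M\phi=-i\omega\,\delta E,\qquad M=L-i\omega\left(1-\frac{xu}{s}\right),
\ee
where $s=\omega/v_Fq$ and $L$ is the collision operator. We use the bilinear form
\be
\avg{f,g}=\int d\xi\,(-n')\int_{-1}^1\frac{du}{2}\,fg
\ee
and abbreviate $\avg{f}=\avg{1,f}$ and $Y=\avg{1}$. The operator $L$ is real, symmetric and non-negative. Momentum conservation gives $Lu=0$.

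With $N_0=mk_F/2\pi^2$, the density and current are
\bea
\delta\rho&=&2N_0\left[\delta\mu+\avg{x,\phi}\right],\nn\\
j&=&\rho(1-Y)v_s+2N_0v_F\avg{u,\phi}.
\eea
The Josephson relation gives $k_Fv_s=\delta\mu/s$, so that $\delta E=\psi\,\delta\mu$ with $\psi=u/s-x$. The continuity equation $\omega\delta\rho=qj$ then reads
\be
1-\frac{1-Y}{3s^2}=-i\omega\avg{\psi,R\psi},\qquad R=M^{-1}.
\ee
The conserved part of $\psi$ can be removed exactly. Define $X$ by $\psi=(1-xu/s)u/s+X$. Since $Lu=0$, we have $-i\omega R\psi=u/s-i\omega RX$. Using this twice, together with $\avg{u,X}=0$ and $\avg{u,\psi}=Y/3s$, we get
\be
1-\frac{1}{3s^2}=-i\omega\avg{X,RX},\qquad X=x\left(\frac{u^2}{s^2}-1\right).
\label{disp}
\ee
This dispersion relation holds for all $T<T_c$ and all $\omega\tau$.

For $T\ll\Delta$ the right side is exponentially small. As is usual for weak damping, we evaluate it at the unperturbed frequency $\omega=cq$, where $c=v_F/\sqrt3$. The complex frequency shift $\delta\omega$ and the damping rate $\gamma=-\mathrm{Im}\,\delta\omega$ are
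\be
\delta\omega=-\frac{i\omega^2}{2}\avg{X,RX},\qquad \gamma=\frac{\omega^2}{2}Q,
\label{shift}
\ee
with $Q=\mathrm{Re}\avg{X,RX}$. From now on
\be
X=2xP_2(u),\quad M=L-i\omega S,\quad S=1-\sqrt3\,xu,
\ee
where $P_l$ are the Legendre polynomials.

The function $X$ is odd under $(\xi,u)\to(-\xi,-u)$, and $M$ preserves this property. We therefore work only with such functions. Their even harmonics $l$ are odd in $\xi$, and their odd harmonics are even in $\xi$.

\section{Quasi-particle collisions}
All two-body processes, including those that create or destroy a pair of quasi-particles, are described together by the Nambu field $\Psi=(\psi_\uparrow,\psi_\downarrow^\dagger)$. Its levels have energy $\epsilon=\eta E$, with $\eta=\pm1$, and pseudospin $\mathbf e=(\xi,\Delta)/\epsilon$. The deviation of their occupation is described by
\be
\Phi(\eta,\xi,\hat{\mathbf k})=\eta\,\phi(\xi,\eta\hat{\mathbf k}).
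\ee

Up to a quadratic term the interaction is $-g\Psi_1^\dagger\Psi_2^\dagger\Psi_2\Psi_1$, with $g=4\pi a/m$. The amplitude for $12\to34$ is $g$ times the determinants of the incoming and of the outgoing spinors. Its square is
\be
\frac{g^2}{4}(1-\mathbf e_1\cdot\mathbf e_2)(1-\mathbf e_3\cdot\mathbf e_4).
\ee
We insert this in the golden rule, with a factor $1/2$ for identical final particles. On the energy shell the Fermi factors equal $\prod_{i=1}^4(2h_i)^{-1}$, where $h=\cosh(E/2T)$.

Next we reverse $\eta$ and $\mathbf k$ for particles 3 and 4. The combination $\Phi_1+\Phi_2-\Phi_3-\Phi_4$ becomes $\sum_i\Phi_i$, and the conservation laws become $\sum_i\epsilon_i=0$ and $\sum_i\mathbf k_i=0$. Symmetrizing the squared amplitude in 2, 3 and 4 replaces it by $2g^2w/3$, where
\be
w=\frac18\sum_{(ij)(kl)}(1-\mathbf e_i\cdot\mathbf e_j)(1-\mathbf e_k\cdot\mathbf e_l)
\label{w}
\ee
and the sum runs over the three pairings.

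Because all momenta are close to $k_F$, energies and angles separate. The momentum integrals give
\be
N_0\int\frac{d\hat{\mathbf k}_2}{4\pi}\,\frac{m^2}{4\pi^2|\mathbf k_1+\mathbf k_2|}\int d\xi_2d\xi_3d\xi_4
\ee
times an azimuthal average. The total collision rate, with $\eta_1=+1$, is thus
\be
\nu(\xi_1)=\Gamma_0\sum_{\eta_2\eta_3\eta_4}\int d\xi_2d\xi_3d\xi_4\,
\delta\Big(\sum_i\epsilon_i\Big)\frac{w\,h_1}{4h_2h_3h_4},
\label{nu}
\ee
where $\Gamma_0=2(k_Fa)^2/3\pi E_F$. For $\Delta=0$ this gives the known Fermi liquid rate $(k_Fa)^2(\xi^2+\pi^2T^2)/\pi E_F$.

The expansion $1/|\hat{\mathbf k}_1+\hat{\mathbf k}_2|=\sum_l(-1)^lP_l$ shows that the mean of $P_l(\hat{\mathbf k}_1\cdot\hat{\mathbf k}_2)$ is $(-1)^l/(2l+1)$. By symmetry the same holds for the other pairs. On the harmonic $l$, for which $\Phi=\eta^{l+1}\phi_l(\xi)$, we obtain
\be
L=\nu(1+\kappa),\qquad \kappa=\frac{3(-1)^l}{2l+1}\,\Pi .
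\label{L}
\ee
Here $(\Pi\Phi)(\eta_1,\xi_1)$ is the mean of $\Phi(\eta_2,\xi_2)$ with the normalized weight of Eq.~\eqref{nu}. The operator $\Pi$ is self-adjoint for the norm $\|f\|_\nu^2=\avg{\nu|f|^2}$, and its operator norm is one.

\section{Collision spectrum at low temperature}
Let $t=T/\Delta$, $K=E-\Delta$ and $y=\xi/\sqrt{\Delta T}$. For $t\to0$ at fixed $y$ we have $K\to Ty^2/2$. Only the three terms of Eq.~\eqref{nu} with two positive and two negative energies survive, and $w\to1$ in each of them. The final state integral tends to $2\pi\Delta$, independently of the energy. Hence $\nu$ tends to the constant
\be
\frac1\tau=4(k_Fa)^2\,\frac{\Delta}{E_F}\sqrt{2\pi\Delta T}\;e^{-\Delta/T}.
\label{tau}
\ee

In this limit a collision rotates the vector $(y_1,y_2)$ by a uniformly distributed angle $\alpha$. This is the collision rule of Kac's model of a gas \cite{Kac}, which is diagonalized by the Hermite polynomials $\mathrm{He}_n(y)$ \cite{McKean}. With probability $1/3$, particle 2 has the same $\eta$ as particle 1 and an independent Gaussian $y$. With probability $2/3$, it has the opposite $\eta$ and $y_2=y_1\cos\alpha+y'\sin\alpha$, with $y'$ Gaussian. Averaging $\mathrm{He}_n(y_2)$ over $y'$ gives $\cos^n\!\alpha\,\mathrm{He}_n(y_1)$. The eigenvalue of $\tau L$ on $\mathrm{He}_nP_l$ is therefore
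\be
\lambda_{nl}=1+\frac{(-1)^l\delta_{n0}-2\,\overline{\cos^n\alpha}}{2l+1}.
\label{spec}
\ee
For odd $n$ we have $\lambda_{nl}=1$. This cancellation of the gain term is the reason why the static transport problem is solvable for rotons \cite{LK} and for cold $^3$He-B \cite{PSB}. The sound mode involves only odd $n+l$. There the only zero eigenvalue is $\lambda_{01}$, and the next one is $\lambda_{03}=4/7$.

Landau damping comes from quasi-particles with $K\sim\Delta$, for which the limit at fixed $y$ says nothing. We therefore need bounds at all energies. Below, $C$ denotes positive constants that do not depend on $t$ or $\omega$, and $t$ is small.

We first bound the rate. The density of states $\mathcal N=E/|\xi|$ satisfies
\be
\sqrt{\Delta/2K}\le\mathcal N\le1+\sqrt{\Delta/2K}.
\label{dos}
\ee
The phase space of two outgoing quasi-particles thus lies between $2\pi\Delta$ and $C(E_1+E_2)$. We always have $w\le3/2$. In a $2\to2$ collision with all four $\xi_i$ of the same sign, we have $w\ge1/4$. The rate of $3\to1$ processes is $O(e^{-\Delta/T}/\tau)$. The decay $1\to3$ needs $E>3\Delta$ and has a rate of at most $C\Gamma_0E^2$. It follows that
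\be
\nu\tau\ge\frac1C,\qquad \nu\tau\le C\ \ (E\le2\Delta),\qquad \avg{\nu}\le\frac{CY}{\tau}.
\label{nubound}
\ee

We next show that the gain term is small on energetic quasi-particles. From Eq.~\eqref{nu},
\be
\frac{\Pi h}{h}=\frac{\Gamma_0}{\nu}\sum_{\eta_2\eta_3\eta_4}\int d\xi_2d\xi_3d\xi_4\,
\delta\Big(\sum_i\epsilon_i\Big)\frac{w}{4h_3h_4}.
\ee
We use $1/4h_3h_4\le e^{-(E_3+E_4)/2T}$ and Eqs.~\eqref{dos} and \eqref{nubound}, and treat each process in turn.

(i) For $13\to24$ or $14\to23$, the $\xi_2$ integral gives $2\mathcal N(E_1\pm E_3\mp E_4)$, while $K_3$ and $K_4$ are confined to values of order $T$. The contribution is at most $C[(1+K_1/T)^{-1/2}+\sqrt t\,]$.

(ii) For $12\to34$, the exponential equals $e^{-(E_1+E_2)/2T}$. The contribution is at most $C(E_1/\Delta)e^{-K_1/2T}$.

(iii) For $134\to2$, we have $\mathcal N(E_2)\le C$, and the contribution is at most $C\sqrt t$.

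(iv) For $123\to4$ or $124\to3$, the exponential is below $e^{-2\Delta/T}$. For $1\to234$, we have $h_2/h_1\le2e^{-\Delta/T}$. These contributions are exponentially small.

Altogether,
\be
\Pi h\le C\left[(1+K/T)^{-1/2}+\sqrt t\,\right]h .
\label{lyap}
\ee
Now apply the Cauchy-Schwarz inequality to the joint distribution of particles 1 and 2, with weights $h_2/h_1$ and $h_1/h_2$ (the Schur test). For any $f$ that vanishes for $K\le\Lambda T$, this gives
\be
\|\Pi f\|_\nu\le C\left(\Lambda^{-1/2}+\sqrt t\right)^{1/2}\|f\|_\nu .
\label{tail}
\ee
The limiting Kac operator obeys the same bound with $t=0$.

Finally, consider the window $K_1,K_2\le\Lambda T$. Absorb the square root of the weight $-n'\nu$ into the functions, so that all operators act on $L^2(dy)$. The kernel of $\Pi$ then converges pointwise to the Kac kernel. By Eq.~\eqref{dos} it is bounded by a $\Lambda$-dependent constant times $1+|\ln|y_1^2-y_2^2||$, which is square integrable on the window. So the convergence holds in Hilbert-Schmidt norm there. Taking $t\to0$ and then $\Lambda\to\infty$ in Eq.~\eqref{tail}, we conclude that $\Pi$ converges to the Kac operator in operator norm.

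Combined with Eq.~\eqref{spec}, this has two consequences:
\bea
&&\|\kappa f\|_\nu=o(1)\|f\|_\nu\quad\mbox{if $f$ is odd in $\xi$},\label{odd}\\
&&\avg{f^*,Lf}\ge\tfrac12\|f_\perp\|_\nu^2 .\label{gap}
\eea
Here $f_\perp$ is the part of $f$ orthogonal to $u$ in the norm $\|\cdot\|_\nu$. The operator $R$ also exists for every real $\omega\neq0$. Indeed, $\kappa$ is a compact operator plus a small one, so the Fredholm alternative applies. A null vector of $M$ would be proportional to $u$ by Eq.~\eqref{gap}, but $Mu\ne0$.

\section{Damping}
\subsection{Damping rate at all frequencies}
We compare the exact solution $\phi=RX$ with
\be
\phi_0=\frac{X}{\nu-i\omega S}.
\ee
Note that $Q=\avg{\phi^*,L\phi}$. Its counterpart for $\phi_0$ is
\be
Q_0=\mathrm{Re}\avg{X,\phi_0}=\|\phi_0\|_\nu^2
=\left\langle\frac{X^2\nu}{\nu^2+\omega^2S^2}\right\rangle .
\label{Q0}
\ee

The gain term is small on $\phi_0$ at every frequency. The part of $\phi_0$ with $K>\Lambda T$ is controlled by Eq.~\eqref{tail}, even when it contains a sharp Landau resonance. For $K\le\Lambda T$ we have $|x|\le\sqrt{2\Lambda t}$ and $|\nu-i\omega|\ge\omega$. There $\phi_0$ equals the odd function $X/(\nu-i\omega)$ up to a pointwise relative error $C\sqrt{\Lambda t}$, and Eq.~\eqref{odd} applies. Hence
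\be
\|\kappa\phi_0\|_\nu\le\delta_t\sqrt{Q_0},
\ee
where $\delta_t\to0$ as $t\to0$ and $\delta_t$ does not depend on $\omega$.

The function $\phi_0$ violates momentum conservation. We repair this by setting
\be
\phi_1=\phi_0+\frac{b\,u}{i\omega},\qquad b=\frac{\avg{u,\nu\kappa\phi_0}}{\avg{u,u}}.
\ee
Then $M\phi_1=X+r$, with $r=\nu\kappa\phi_0-bSu$. Since $\avg{u,Su}=\avg{u,u}$, the remainder satisfies $\avg{u,r}=0$. Equation~\eqref{nubound} gives $\avg{\nu}\avg{1/\nu}\le CY^2$, and therefore
\be
\avg{|r|^2/\nu}\le C\delta_t^2Q_0 .
\ee

Because $M$ is symmetric and $\avg{X,u}=0$,
\be
\avg{X,\phi_0}=\avg{M\phi,\phi_1}=\avg{X,RX}+\avg{\phi_\perp,r}.
\ee
By Eq.~\eqref{gap}, $\|\phi_\perp\|_\nu^2\le2Q$. We arrive at
\be
\left|\avg{X,RX}-\avg{X,\phi_0}\right|\le C\delta_t\sqrt{QQ_0}.
\label{key}
\ee
Taking the real part shows that $Q/Q_0\to1$ uniformly in $\omega$.

It remains to evaluate
\be
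\frac{\omega Q_0}{2}=\frac12\left\langle\frac{X^2\beta}{\beta^2+S^2}\right\rangle,\qquad\beta=\frac{\nu}{\omega}.
\ee
We write $\Omega=\omega\tau$ and split the integral at $|x|=1/2$, that is, at $E=2\Delta/\sqrt3>1.15\Delta$.

For $|x|\le1/2$, both $S$ and $\nu\tau$ are bounded above and away from zero, and both tend to one at fixed $y$. By dominated convergence this region gives $A\Omega/(1+\Omega^2)$, with a relative error that vanishes uniformly in $\Omega$. Here $A$ is the leading term of $\avg{X^2}/2$,
\be
A=\frac25\sqrt{\frac{2\pi T}{\Delta}}\;e^{-\Delta/T}.
\label{A}
\ee

For $|x|>1/2$, the thermal weight is $O(e^{-1.15\Delta/T})$ and the angular average is at most $C\min(1,\Omega)$. If $\Omega\le e^{0.1\Delta/T}$, this region is negligible against the first one.

If $\Omega>e^{0.1\Delta/T}$, the Lorentzian is narrow for $E\le2\Delta$, and we replace it by $\pi\delta(S)$. The resonance requires $E>E_*=\sqrt{3/2}\,\Delta$, and it gives
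\be
G=\frac{\pi}{2\sqrt3}\int_{E_*}^\infty dE\,(-n')\frac{\Delta^4}{\xi^4}
\simeq\frac{2\pi}{\sqrt3}\,e^{-E_*/T}.
\label{G}
\ee
Energies above $2\Delta$ contribute $O(e^{-2\Delta/T})=o(G)$. The replacement changes the angular average by at most $C\beta[|\ln\beta|+1/(\beta+p)]$, where $p=|\sqrt3|x|-1|$. After the energy integration the error is at most
\be
C\,t^{-1}e^{-1.15\Delta/T}\,\frac{\ln\Omega}{\Omega}.
\ee
This is $o(A/\Omega)$ if $\ln\Omega\le\Delta/T$, and $o(G)$ otherwise.

For $\Omega\le e^{0.1\Delta/T}$, the term $G\Omega^2/(1+\Omega^2)$ is negligible against $A\Omega/(1+\Omega^2)$. The two cases can therefore be combined into our main result,
\be
\frac{\gamma}{\omega}=\frac{A\,\omega\tau+G\,(\omega\tau)^2}{1+(\omega\tau)^2}\,[1+o(1)].
\label{main}
\ee
The constants $\tau$, $A$ and $G$ are given by Eqs.~\eqref{tau}, \eqref{A} and \eqref{G}. The error tends to zero as $T/\Delta\to0$, uniformly for $0<\omega\tau<\infty$.

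The sound velocity follows from the imaginary part of Eq.~\eqref{key}. The region $|x|>1/2$ now has at most an integrable logarithm at $p=0$ and contributes $o(A)$. Thus
\be
\frac{\mathrm{Re}\,\delta\omega}{\omega}=A\,\frac{(\omega\tau)^2}{1+(\omega\tau)^2}+o(A).
\label{vel}
\ee
For $\omega\tau\to\infty$ these formulas reduce to known results. The value $G$ is the BCS limit of Eq.~(16) of Ref.~\cite{CSK}, whose rate is $2\gamma$. The value $A$ is the collisionless velocity shift of Refs.~\cite{Kulik,KTK}.

Equation~\eqref{main} describes three regimes. For $\omega\tau\ll1$ the damping is viscous, and $\gamma=A\tau\omega^2$. The ratio $\gamma/\omega$ then passes through a maximum $A/2$ at $\omega\tau=1$. This maximum is activated with the energy $\Delta$ rather than $E_*$, and its height does not depend on the collision rate.

For $1\ll\omega\tau\ll A/G$ the damping rate does not depend on frequency,
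\be
\gamma=\frac{A}{\tau}=\frac{16\pi}{5}(k_Fa)^2\,\frac{\Delta T}{E_F}\,e^{-2\Delta/T}.
\label{plateau}
\ee
Here slow quasi-particles, which cannot absorb a phonon alone, absorb it during a collision.

Landau damping dominates only for $\omega\gg\omega_L$, where
\be
\omega_L\tau=\frac AG\simeq\frac{\sqrt3}{5\pi}\sqrt{\frac{2\pi T}{\Delta}}\;e^{(E_*-\Delta)/T}.
\label{omegaL}
\ee
The usual collisionless condition $\omega\tau\gg1$ is therefore not sufficient for the Landau formula to apply.

\subsection{First temperature correction}
At fixed $\omega\tau$ the next order in $t$ can be found in closed form. Put $B=\sqrt3\,xu$ and $R_0=(L-i\omega)^{-1}$, and expand $R$ in powers of $B$. Each factor $B$ is of order $\sqrt t$ on thermal quasi-particles, and odd orders vanish by parity. We use the notation
\be
d(\lambda)=\frac{\omega\tau}{\omega\tau+i\lambda}.
\ee

To zeroth order in $B$, first order perturbation theory around Eq.~\eqref{spec} gives
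\be
-i\omega\avg{X,R_0X}=\avg{X^2}\,d(\bar\lambda),\qquad
\bar\lambda=\tau\frac{\avg{X,LX}}{\avg{X^2}},
\ee
up to relative terms $O(t^2)$. With $z=K/T$, we have $x^2=2tz-3t^2z^2$ and $\mathcal N=(2tz)^{-1/2}(1+3tz/4)$ to the required order. Therefore
\be
\avg{X^2}=2A\,(1-9t/8).
\ee

For a collision $12\to34$, Eq.~\eqref{w} gives
\be
w=1-\frac14\sum_ix_i^2+\frac14(x_1+x_2)(x_3+x_4)+O(t^2).
\label{wexp}
\ee
Let $Z=z_1+z_2$. The four densities of states and the even part of $w$ multiply the Kac weight by $1+tZ/2$. In the Kac limit the means of $z_1$, $z_1^2$ and $z_1Z$ are $1/2$, $3/4$ and $1$.

In units of $2A/t\tau$, the loss term of $\avg{X,LX}$ is the integral of $x_1^2$ with this weight, which is $t-5t^2/4$. By Eq.~\eqref{L}, the gain term is one fifth of the integral of $x_1(x_2-x_3-x_4)$. Only the term $(x_1+x_2)(x_3+x_4)/4$ of Eq.~\eqref{wexp} contributes to it, and the gain term is $-t^2/5$. Hence
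\be
\bar\lambda=\frac{1-5t/4-t/5}{1-9t/8}=1-\frac{13t}{40}+O(t^2).
\ee

The term of second order in $B$ is $d(1)^2(-i\omega)\avg{BX,R_0BX}$. To leading order,
\be
BX=\frac{2\sqrt3\,t}{5}\,(\mathrm{He}_0+\mathrm{He}_2)(2P_1+3P_3).
\ee
Its four components have the eigenvalues $\lambda_{01}=0$, $\lambda_{21}=2/3$, $\lambda_{03}=4/7$ and $\lambda_{23}=6/7$. Collecting terms, we get
\bea
\frac{\delta\omega}{A\omega}&=&\left(1-\frac{9t}{8}\right)d\!\left(1-\frac{13t}{40}\right)\nn\\
&&+\,t\,d(1)^2\Big\{\frac45\left[1+2d(\tfrac23)\right]\nn\\
&&\qquad+\frac{27}{35}\left[d(\tfrac47)+2d(\tfrac67)\right]\Big\}+O(t^2).
\label{corr}
\eea
The height of the peak becomes $(A/2)(1+2.25\,t)$.

For $\omega\tau\to0$, Eq.~\eqref{corr} gives the sound diffusivity
\be
\frac{2\gamma}{q^2}=\frac{2E_F^2}{15\,m\,(k_Fa)^2\Delta^2}\left(1-\frac{4T}{5\Delta}\right).
\label{D}
\ee
A finite limit at $T\to0$ is known from the hydrodynamic theory \cite{PSB,TK}. The initial decrease is consistent with the viscosity minimum found in Ref.~\cite{TK}.

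\subsection{Stronger coupling}
\label{sec:strong}
The leading result can be extended beyond weak coupling under three assumptions.

(a) The quasi-particle energy $E(k,\rho)$ has a minimum $\Delta$ at $k_0>0$, with effective mass $m_*$.

(b) The quasi-particles are dilute and collide among themselves, conserving their total energy and momentum. Thermal phonons are neglected.

(c) Near the minimum, the collision probability is even in each $k_i-k_0$ to leading order. This is the case if it depends only on the directions of the momenta and on the total kinetic energy.

We have verified (c) only at weak coupling, and near unitarity no small parameter enforces (b).

Following Refs.~\cite{LK,CSK}, the energy of a quasi-particle in the wave is $E(k,\rho)+\mathbf k\cdot\mathbf v_s$. The superfluid obeys
\bea
&&\partial_t\rho+\nabla\cdot\Big(\rho\mathbf v_s+\frac1m\sum n_{\mathbf k}\mathbf k\Big)=0,\nn\\
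&&m\,\partial_t\mathbf v_s+\nabla\Big(\mu_0(\rho)+\sum n_{\mathbf k}\partial_\rho E\Big)=0 .
\eea
Here $\mu_0$ is the chemical potential at $T=0$, the sound velocity is given by $mc^2=\rho\,d\mu_0/d\rho$, and $\sum$ stands for $2\int d^3k/(2\pi)^3$.

In the unperturbed wave $v_s=c\,\delta\rho/\rho$. Hence $\delta E=\psi\,\delta\rho/\rho$, now with $\psi=\rho\,\partial_\rho E+cku$. Define $(f,g)=\sum(-n')fg$. To first order in the quasi-particle density, at fixed $\omega\tau$,
\be
\frac{\delta\omega}{\omega}=\frac{\rho^2\sum n\,\partial_\rho^2E-(\psi,\psi)-i\omega(\psi,R\psi)}{2\rho mc^2}.
\ee
In this expression $R^{-1}=L-i\omega(1-vu/c)$ and $v=\partial_kE$.

Let $\Delta'$ and $k_0'$ denote derivatives with respect to $\rho$. The function $\psi_0=cku+\rho\Delta'E/\Delta$ is conserved in collisions. As in the derivation of Eq.~\eqref{disp}, we set $X=\psi-(1-vu/c)\psi_0$. Then $-i\omega(\psi,R\psi)$ equals $-i\omega(X,RX)$ plus a real constant. Near the minimum,
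\be
X=v\left(k_0u^2+\frac{\rho\Delta'}{c}\,u-\rho k_0'\right)+O\left((k-k_0)^2\right).
\ee

The leading term is odd in $k-k_0$, although $\psi$ itself is not. By (c) the gain term vanishes on it, and $vu/c$ is of order $\sqrt T$. So $RX=X/(\nu-i\omega)$ to leading order, where $\nu$ may depend on $y=(k-k_0)/\sqrt{m_*T}$. Up to a real constant we obtain
\be
\frac{\delta\omega}{\omega}=\mathcal A\int\frac{dy}{\sqrt{2\pi}}\,y^2e^{-y^2/2}\,\frac{\omega}{\omega+i\nu(y)},
\label{univ}
\ee
with
\be
\mathcal A=\frac{n_{\rm qp}}{2\rho mm_*c^2}\left[\frac{4k_0^2}{45}+\frac{(\rho\Delta')^2}{3c^2}+\Big(\frac{k_0}{3}-\rho k_0'\Big)^2\right].
\label{calA}
\ee
The quasi-particle density is $n_{\rm qp}=(k_0/\pi)^2\sqrt{2\pi m_*T}\,e^{-\Delta/T}$.

The collision amplitude enters only through $\nu(y)$. Whatever its value, the relaxation peak of Eq.~\eqref{univ} obeys
\be
\int\frac{d\omega}{\omega}\,\frac{\gamma}{\omega}=\frac{\pi}{2}\mathcal A,\qquad
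\frac{\gamma}{\omega}\le\frac{\mathcal A}{2}.
\ee
The bound is reached if the amplitude depends only on directions, because $\nu$ is then constant. In the BCS limit $m_*=\Delta/v_F^2$ and only the first term in Eq.~\eqref{calA} survives, so that $\mathcal A=A$. At unitarity, scale invariance gives $\rho k_0'=k_0/3$ and $\rho\Delta'=2\Delta/3$, and the bracket equals $4k_0^2/45+4\Delta^2/27c^2$.

\subsection{Comparison with experiments}
It was proposed in Ref.~\cite{ZhangLiu} to identify Landau damping by checking that $\gamma/\omega$ stays constant as $\omega$ is lowered. According to Eq.~\eqref{main}, this behavior ends at $\omega_L$. At low temperature $\gamma/\omega$ first rises below $\omega_L$, and then falls linearly once $\omega\tau<1$. Across the peak the sound velocity changes by the fraction $A$, which is twice the peak height. This relation between two measured quantities contains no parameter.

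To estimate the frequencies involved, we extrapolate Eq.~\eqref{tau} to $k_F|a|=1$, $\Delta=0.1E_F$ and $E_F=2\pi\times10$~kHz. We find $1/\tau\approx2\pi\times9$~Hz at $T=0.25\Delta$, and about $2\pi\times50$~Hz at $T=0.4\Delta$. The lowest box mode in Ref.~\cite{Patel} is at 77~Hz, so neither limiting theory can be assumed in this range.

We do not attempt a fit to existing data, for three reasons. The measurements of Refs.~\cite{Bartenstein,Wright} were made in harmonic traps, while our gas is uniform. The measurements of Refs.~\cite{Patel,Kuhn} were made at unitarity, where thermal phonons also contribute. Finally, $E_*$ exceeds $\Delta$ by only 22\%, so the low temperature limit is approached slowly. The asymptotic ratio $A/2G$ reaches one near $T=0.07\Delta$, and at higher temperatures the peak merges with the Landau plateau. There the full Eqs.~\eqref{disp} and \eqref{L} should be used.

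In summary, we have solved the quasi-particle kinetic equation for sound in a weakly paired Fermi gas at low temperature, at all values of $\omega\tau$. The damping rate is proportional to $\omega^2$ at low frequency, constant over an exponentially wide intermediate range, and proportional to $\omega$ only above $\omega_L$. The largest value of $\gamma/\omega$ is due to collisions and exceeds the Landau value by an exponentially large factor. Under the assumptions of Sec.~\ref{sec:strong}, the same peak appears at stronger coupling, with an area given by Eq.~\eqref{calA}.

\end{document}
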